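# A short proof of the Cipriani–Sauvageot trace theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipriani and Sauvageot proved that a positive operator with a sufficiently regular eigenvalue counting function produces hypertraces on its Lipschitz algebra, both as zeta residues and as Dixmier traces. We derive their whole theorem from one elementary inequality. It is proved by removing from a commutator its first $m$ rows and columns, each of which has rank at most one. The proof uses no Hilbert–Schmidt factorization, no Schur multipliers, and no theorem relating Dixmier traces to zeta functions.

## 1. The theorem

Let $L\ge 0$ be a self-adjoint operator on a Hilbert space $h$. Assume that $(\ker L)^\perp$ has an orthonormal basis $(e_n)_{n\ge1}$ with
$$Le_n=\lambda_ne_n,\qquad 0<\lambda_1\le\lambda_2\le\cdots\to\infty .$$
The kernel may have any dimension. As in [CS], the weights built from $L$ below are defined to be $0$ on $\ker L$. Put
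$$N(x)=\#\{n:\lambda_n\le x\},\qquad \rho=N(L)^{-1}.$$

The *Lipschitz algebra* $\mathcal A_L$ consists of the $a\in B(h)$ that preserve the domain of $L$ and have $[L,a]$ bounded. It is a $*$-algebra, with $[L,a^*]=-[L,a]^*$. Let $A$ be its norm closure. A *hypertrace* on $A$ is a state $\tau$ on $B(h)$ such that $\tau(ab)=\tau(ba)$ for all $a\in A$ and $b\in B(h)$.

For a compact operator $X$ with singular values $\mu_1(X)\ge\mu_2(X)\ge\cdots$, put $\sigma_m(X)=\sum_{n\le m}\mu_n(X)$. This is a norm, the Ky Fan norm. It is at most $m\|X\|$, it equals $\|X\|$ if $X$ has rank at most one, and it increases to $\|X\|_1=\operatorname{Tr}|X|$ as $m\to\infty$. Consider the ideals
$$\mathcal M=\{X:\sigma_m(X)=O(\log m)\},\qquad \mathcal M_0=\{X:\sigma_m(X)=o(\log m)\}.$$
A *Dixmier trace* is a linear functional on $\mathcal M$ given on positive operators by $\operatorname{Tr}_\omega X=\omega\text{-}\lim_m\sigma_m(X)/\log m$, where $\omega$ is a generalized limit. It is positive, vanishes on $\mathcal M_0$, and satisfies $\operatorname{Tr}_\omega(bX)=\operatorname{Tr}_\omega(Xb)$ for $b\in B(h)$; see [Co2, IV.2].

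**Theorem** ([CS, Theorem 6.1]). *Let $\varphi:\mathbb R_+\to\mathbb R_+$ be nondecreasing and locally Lipschitz, with $\varphi(\lambda_1)>0$. Suppose that*
$$N(x)\sim\varphi(x)\quad(x\to\infty),\qquad \operatorname*{ess\,lim\,sup}_{x\to\infty}\frac{\varphi'(x)}{\varphi(x)}=0 .$$
*Put $T=\varphi(L)^{-1}$. Then the following hold.*

**(1a)** *$T^s$ is trace class for $s>1$, and $(s-1)\operatorname{Tr}T^s\to1$ as $s\downarrow1$.*

**(1b)** *For $a\in\mathcal A_L$, $(s-1)\|[T^s,a]\|_1\to0$ as $s\downarrow1$.*

**(1c)** *For $a\in\mathcal A_L$ and $b\in B(h)$, $(s-1)\operatorname{Tr}((ab-ba)T^s)\to0$ as $s\downarrow1$.*

**(2)** *The functionals $\tau_s(b)=(s-1)\operatorname{Tr}(bT^s)$ have weak\* limit points as $s\downarrow1$. Each limit point is a state on $B(h)$ that vanishes on the compact operators and is a hypertrace on $A$. In particular, it restricts to a tracial state on $A$.*

**(3)** *For every Dixmier trace, $\Omega(b)=\operatorname{Tr}_\omega(b\rho)$ is a hypertrace on $A$. In particular, it restricts to a tracial state on $A$.*

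In [CS] the local Lipschitz condition is written $\varphi'\in L^\infty_{\rm loc}$. The condition $\varphi(\lambda_1)>0$ is implicit there, since it is needed to define $T$.

## 2. Previous work and what is new

Connes [Co1] constructed hypertraces from finitely summable spectral triples. The hypertrace property of $\operatorname{Tr}_\omega(\,\cdot\,|D|^{-d})$ for $|D|^{-d}\in\mathcal M$ was stated in [Co2] and proved by Cipriani, Guido and Scarlatti [CGS], by an argument specific to powers of $|D|$. Voiculescu [V] and Goffeng, Rennie and Usachev [GRU] obtained tracial states under weaker summability assumptions.

The only proof I know of the theorem above is the original one [CS, §§6.3–6.4], which has eight preparatory lemmas and propositions. It proceeds as follows.

1. The commutator is expanded as an infinite double sum weighted by divided differences, and split into two triangular parts.
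2. Each part is factored into two Hilbert–Schmidt operators.
3. One factor is controlled by a Schur multiplier estimate and a further split into low and high energies.
4. Polar decomposition and Cauchy–Schwarz convert this into a trace-norm estimate.

That argument needs $s>1$. Part (3) concerns $s=1$, so it also relies on the theorem of Carey, Phillips and Sukochev [CPS, Theorem 3.8] expressing Dixmier traces as generalized zeta residues. For this purpose [CS] takes $\omega$ invariant under dilations, powers and the logarithmic Cesàro mean.

**What is new** is inequality (∗) below and the resulting proof. A finite sum of rank-one operators and the triangle inequality replace steps 1–4. The inequality also holds at $s=1$, so it gives (3) directly. This removes both [CPS] and the extra invariance conditions on $\omega$.

Two ingredients are borrowed. The scalar bound (ii) is essentially [CS, Lemma 6.8], which is also applied there on each side of the diagonal; we reprove it in one line. Controlling the columns of $a$ through $[L,a]$ is a device from Widom's proof of a Szegő limit theorem [W]; see also [HM].

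## 3. The inequality

Put
$$t_n=\frac1{\varphi(\lambda_n)},\qquad \varepsilon_n=\max\Big\{\frac1{\lambda_n},\ \operatorname*{ess\,sup}_{x\ge\lambda_n}\frac{\varphi'(x)}{\varphi(x)}\Big\}.$$
Then $Te_n=t_ne_n$ and $(t_n)$ is nonincreasing. By hypothesis the $\varepsilon_n$ are finite and tend to $0$.

**Lemma.** *For $a\in\mathcal A_L$, $s\ge1$ and $m\ge1$,*
$$\sigma_m([T^s,a])\ \le\ 2s\,\|[L,a]\|\sum_{n=1}^m\varepsilon_nt_n^s\ +\ 2\|a\|\,m\,t_m^s. \tag{$*$}$$

*Proof.* Let $C=[T^s,a]$. Let $p_n$ be the projection onto $\mathbb Ce_n$, and put $q_n=1-p_1-\dots-p_n$, with $q_0=1$. Since $q_{n-1}=p_n+q_n$ and $p_nCp_n=0$, we have $q_{n-1}Cq_{n-1}-q_nCq_n=q_nCp_n+p_nCq_n$. Summing over $n$ gives
$$C=\sum_{n=1}^m\big(q_nCp_n+p_nCq_n\big)+q_mCq_m. \tag{i}$$
The last term has norm at most $2\|a\|t_m^s$, because $q_m$ commutes with $T^s$ and $\|T^sq_m\|\le t_m^s$. Each of the other $2m$ terms has rank at most one. We now bound their norms.

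Write $T^s=f(L)$, where $f=\varphi^{-s}$ on $[\lambda_1,\infty)$ and $f(0)=0$. Then
$$|f(x)-f(\lambda_n)|\le s\varepsilon_nt_n^s\,|x-\lambda_n|\qquad\text{for }x\in\{0\}\cup[\lambda_n,\infty). \tag{ii}$$
For $x\ge\lambda_n$, this follows by integrating $|f'|=s\varphi^{-s}\,\varphi'/\varphi\le s\varepsilon_nt_n^s$. For $x=0$, it follows from $s\varepsilon_n\lambda_n\ge1$.

The projection $q_n$ commutes with $L$, and on its range the spectrum of $L$ lies in $\{0\}\cup[\lambda_n,\infty)$. So (ii) gives
$$\|q_nCp_n\|=\|(f(L)-f(\lambda_n))\,q_nae_n\|\le s\varepsilon_nt_n^s\,\|(L-\lambda_n)ae_n\|\le s\varepsilon_nt_n^s\,\|[L,a]\|, \tag{iii}$$
where the last step uses $(L-\lambda_n)ae_n=[L,a]e_n$. The same bound holds for $p_nCq_n=-(q_n[T^s,a^*]p_n)^*$. Applying the triangle inequality for $\sigma_m$ to (i) gives (∗). ∎

## 4. Proof of the theorem

First we check that $nt_n\to1$. Fix $\delta>0$. For large $n$ and $\lambda_n-1<x<\lambda_n$,
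$$(1-\delta)\varphi(x)\le N(x)<n\le N(\lambda_n)\le(1+\delta)\varphi(\lambda_n).$$
Letting $x\uparrow\lambda_n$ gives $|nt_n-1|\le\delta$.

Consequently, for every convergent sequence $c_n\to c$,
$$\lim_{s\downarrow1}\,(s-1)\sum_{n\ge1}c_nt_n^s=c,\qquad \lim_{m\to\infty}\frac1{\log m}\sum_{n\le m}c_nt_n=c. \tag{iv}$$
Indeed, $c_nt_n^s=(c+o(1))n^{-s}$ as $n\to\infty$, uniformly in $s\in[1,2]$, and finitely many terms affect neither limit. So (iv) follows from $(s-1)\sum n^{-s}\to1$ and $\sum_{n\le m}1/n\sim\log m$.

**(1a).** For $s>1$ we have $\operatorname{Tr}T^s=\sum t_n^s<\infty$. Take $c_n=1$ in (iv).

**(1b).** For $s>1$ we have $mt_m^s\to0$. Letting $m\to\infty$ in (∗) gives
$$\|[T^s,a]\|_1\le2s\,\|[L,a]\|\sum_{n\ge1}\varepsilon_nt_n^s .$$
Take $c_n=\varepsilon_n$ in (iv).

**(1c).** This follows from (1b), since
$$|\operatorname{Tr}((ab-ba)T^s)|=|\operatorname{Tr}(b[T^s,a])|\le\|b\|\,\|[T^s,a]\|_1 .$$

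**(2).** The $\tau_s$ are positive, and $\|\tau_s\|=\tau_s(1)\to1$ by (1a). By the Banach–Alaoglu theorem they have limit points, and each limit point $\tau$ is a state. If $b$ is compact, then $c_n=\langle e_n,be_n\rangle\to0$, so $\tau(b)=0$ by (iv). By (1c), $\tau(ab)=\tau(ba)$ for $a\in\mathcal A_L$ and $b\in B(h)$. This extends to $a\in A$ by continuity.

**(3).** By (iv), $T\in\mathcal M$ and $\operatorname{Tr}_\omega T=1$. The operator $\rho-T$ is diagonal, with entries $N(\lambda_n)^{-1}-t_n=o(1/n)$, so it lies in $\mathcal M_0$. Hence $\rho\in\mathcal M$ and $\Omega(b)=\operatorname{Tr}_\omega(bT)$. This is a state, because $\Omega(1)=1$ and $\Omega(b^*b)=\operatorname{Tr}_\omega(bTb^*)\ge0$.

For $a\in\mathcal A_L$, inequality (∗) at $s=1$, together with (iv), gives
$$\sigma_m([T,a])\le o(\log m)+O(1).$$
Thus $[T,a]\in\mathcal M_0$, and for every $b\in B(h)$,
$$\Omega(ab-ba)=\operatorname{Tr}_\omega(b[T,a])=0 .$$
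This extends to $a\in A$ by continuity. ∎

## 5. Two complements

Neither of these is needed for the proof above.

**The version with $\rho$ in place of $T$** ([CS, Corollary 6.2]). Put $r_n=\varphi(\lambda_n)/N(\lambda_n)$, so that $r_n\to1$. For $1<s\le2$,
$$(s-1)\|\rho^s-T^s\|_1=(s-1)\sum_n|r_n^s-1|\,t_n^s\le(s-1)\sum_n|r_n^2-1|\,t_n^s .$$
By (iv), the right side tends to $0$ as $s\downarrow1$. So (1a)–(1c) and (2) hold with $\rho^s$ in place of $T^s$, with the same limit states.

**Dirac operators.** Suppose that $L=|D|$ with $D$ self-adjoint, that $a$ preserves the domain of $D$, and that $[D,a]$ is bounded. Choose the $e_n$ so that $De_n=d_ne_n$, where $|d_n|=\lambda_n$. Since $\big||x|-|y|\big|\le|x-y|$,
$$\|(L-\lambda_n)ae_n\|\le\|(D-d_n)ae_n\|\le\|[D,a]\| .$$
So (iii) and (∗) hold with $\|[D,a]\|$ in place of $\|[L,a]\|$, and the theorem applies to such $a$ as well.

Section 3 did not use the assumption $N\sim\varphi$, so there we may take $\varphi(x)=x^d$ with $d>0$, and $s=1$. The last term of (i) tends to $0$ in norm, and (iii) yields
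$$\big\|[\,|D|^{-d},a]\big\|_1\le2\max(1,d)\,\|[D,a]\|\sum_n\lambda_n^{-d-1}.$$
If $|D|^{-d}\in\mathcal M$, then $\lambda_n^{-d}=O(n^{-1}\log n)$ and the sum converges. The commutator is then trace class, so $\operatorname{Tr}_\omega((ab-ba)|D|^{-d})=0$ for all $b\in B(h)$. This recovers [CGS, Theorem 1.2].
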